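\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}
\title{Recurrent operators and isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{recurrent operator, rigid operator, power bounded operator, hyponormal operator, $m$-isometry}
\subjclass[2020]{Primary: 47A16 Secondary: 37B20, 47B20}

\begin{abstract}
We give a short, self-contained proof of the theorem of Costakis, Manoussos and Parissis which reduces recurrent power bounded, normal, hyponormal and $m$-isometric operators to surjective isometries and, on separable Hilbert spaces, to rigid unitary operators. All these classes are handled by one observation: if some finite difference of a continuous function along a recurrent map has constant sign, then the function is invariant. The proof needs neither the construction of a dense set of recurrent vectors, nor the spectral theorem, nor earlier results on the orbits of these operators.
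\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

A basic principle of topological dynamics says that a quantity which never decreases along orbits has to be conserved when the system is recurrent. In linear dynamics the natural quantity to follow is the norm, and to say that it is conserved is to say that the operator is an isometry. The aim of this note is to show that this principle, extended to differences of higher order, accounts for the reduction of recurrent operators to isometries.

That reduction is due to Costakis, Manoussos and Parissis \cite{CMP}, who began the systematic study of recurrent operators. It is the general structural result announced in the abstract of their paper, where it is spread over several propositions, each with its own method. We collect these in Theorem~\ref{t.main} below, which is what we mean by the main theorem of \cite{CMP}. The classifications of recurrent shifts, composition operators and multiplication operators found there are not our subject.

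\subsection*{Notations} Throughout, $X$ is a non-zero complex Banach space, not necessarily separable, and operators are bounded and linear. We write $\sigma(T)$ for the spectrum of $T$, $\mathbb T$ for the unit circle, $\mathbb N$ for the positive integers and $B(x,r)$ for an open ball.

\subsection*{Notions of recurrence} The first notion does not involve linearity.

\begin{definition}
A continuous self-map $T$ of a topological space is \emph{recurrent} if every non-empty open set $U$ contains a point $x$ such that $T^kx\in U$ for some $k\in\mathbb N$.

If $T$ is an operator on $X$, then $\Rec(T)$ is the set of \emph{recurrent vectors}, those $x$ for which $T^{k_n}x\to x$ along some strictly increasing sequence $(k_n)$ in $\mathbb N$. The operator is \emph{rigid} if a single sequence $(k_n)$ serves for all $x\in X$.
\end{definition}

Rigid operators are clearly recurrent, and both properties are preserved by similarity and by equivalent renorming.

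\subsection*{Classes of operators} The theorem concerns the following classes.

\begin{definition}
An operator $T$ on $X$ is \emph{power bounded} if $\sup_n\|T^n\|<\infty$, and \emph{supercyclic} if $\{\mu T^nx:\mu\in\mathbb C,\ n\geq0\}$ is dense for some $x$. For $m\in\mathbb N$ and $1\le p<\infty$, it is an \emph{$(m,p)$-isometry} if
\begin{align}\label{e.sum}
\sum_{k=0}^m(-1)^{m-k}\binom mk\|T^kx\|^p
\end{align}
vanishes for all $x$. An operator on a Hilbert space is \emph{hyponormal} if $\|T^*x\|\leq\|Tx\|$ for all $x$. Normal operators are those for which equality holds.
\end{definition}

\subsection*{The reduction theorem} The next statement combines Propositions 3.2, 8.1, 8.3, 8.5, 9.3 and Remark 9.4 of \cite{CMP}.

\begin{theorem}[Costakis, Manoussos, Parissis]\label{t.main}
Let $T$ be a recurrent operator on $X$.
\begin{itemize}
\item[(A)] If $\|T\|\leq1$, or $T$ is an $(m,p)$-isometry, or $X$ is a Hilbert space and $T$ is normal or hyponormal, then $T$ is a surjective isometry. On a Hilbert space it is therefore unitary.
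\item[(B)] If $T$ is power bounded, the following hold.
\begin{itemize}
\item[(i)] $T$ is a surjective isometry for an equivalent norm. In particular $\sigma(T)\subset\mathbb T$, and $T^{-1}$ is power bounded and recurrent.
\item[(ii)] $\Rec(T)=X$.
\item[(iii)] If $\sigma(T)\cap\mathbb T=\{\lambda\}$ then $T=\lambda I$.
\item[(iv)] If $\dim X>1$ then $T$ is not supercyclic.
\end{itemize}
\item[(C)] If $T$ is power bounded and $X$ is a Hilbert space, then $T$ is similar to a unitary operator. If $X$ is moreover separable, then $T$ is rigid.
\end{itemize}
\end{theorem}

The condition $\dim X>1$ is tacit in \cite{CMP}; it is needed because the identity of $\mathbb C$ is supercyclic.

The proof in \cite{CMP} starts from a nested-ball construction of a dense set of recurrent vectors and then treats each class separately. Contractions are handled through the closedness of $\Rec(T)$, hyponormal operators through a theorem of Bourdon \cite{Bou}, and $(m,p)$-isometries through a result of Bayart \cite{Bay}. The normal case and rigidity require the spectral theorem and a study of multiplication operators on $L^2(\mu)$. Parts (B)(iii) and (B)(iv) rest on the theorems of Katznelson and Tzafriri \cite{KT} and of Ansari and Bourdon \cite{AB}. Later work, such as \cite{SS} and \cite{BGJ}, builds on these statements, and we have not found a shorter proof of them in the literature.

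We use none of the results just listed. The simplification lies in Lemma~\ref{l.main}, which is read off from the definition of recurrence and gives every case of (A), as well as (B)(i). For the remaining parts we replace the quoted theorems by direct arguments of a few lines. Most of these are classical, and they are credited where they occur. The only outside tools are the holomorphic functional calculus, Banach limits, and textbook facts about spectra and Hilbert spaces.

The note has the following plan. Section~\ref{s.general} contains the lemma and the isometry criterion that follows from it. Contractions and part (B) are treated in Section~\ref{s.power}, and the rest of (A) in Section~\ref{s.hypo}. In Section~\ref{s.rigid} we prove (C) and add a short proof of the product recurrence criterion of \cite{CMP}.

\section{General properties of recurrent maps}\label{s.general}

Given a continuous self-map $T$ of a topological space $Y$ and a continuous function $f:Y\to\mathbb R$, we set
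\begin{align*}
\Delta f\coloneqq f\circ T-f .
\end{align*}
This function is again continuous. We say that a function has \emph{constant sign} if it is everywhere $\geq0$ or everywhere $\leq0$.

\begin{lemma}\label{l.main}
Let $T:Y\to Y$ be recurrent and $f:Y\to\mathbb R$ be continuous. If $\Delta^mf$ has constant sign for some $m\in\mathbb N$, then $f\circ T=f$.
\end{lemma}

\begin{proof}
We claim that for every continuous $g:Y\to\mathbb R$,
\begin{align}\label{e.claim}
\text{if}\quad\Delta g\geq0\quad\text{or}\quad\Delta^2g\geq0,\quad\text{then}\quad\Delta g\leq0 .
\end{align}
Otherwise there is $c\in\mathbb R$ for which the open set
\begin{align*}
U\coloneqq\{x\in Y:g(x)<c<g(Tx)\}
\end{align*}
is non-empty. For $x\in U$ the sequence $(g(T^nx))_{n\geq0}$ is non-decreasing: this is the first hypothesis, and under the second the sequence is convex with a positive first increment. Hence $g(T^kx)\geq g(Tx)>c$, and so $T^kx\notin U$, for all $k\in\mathbb N$. This contradicts recurrence and proves \eqref{e.claim}.

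Now use induction on $m$, replacing $f$ by $-f$ if necessary so that $\Delta^mf\geq0$. If $m=1$ then \eqref{e.claim} gives $\Delta f=0$. If $m\geq2$ then \eqref{e.claim}, applied to $g=\Delta^{m-2}f$, shows that $\Delta^{m-1}f$ has constant sign.
\end{proof}

\begin{remark}
The case $m=1$ is the classical fact that a Lyapunov function cannot strictly decrease at a non-wandering point. Sign conditions on higher derivatives of Lyapunov functions are also an old idea in stability theory; see for example Yorke \cite{Y}.
\end{remark}

For an operator $T$ and $f(x)=\|x\|^p$, the binomial formula shows that $\Delta^mf(x)$ is exactly the sum \eqref{e.sum}. This gives the criterion behind all that follows.

\begin{proposition}\label{p.iso}
Let $T$ be a recurrent operator on $X$. If the sum \eqref{e.sum} has constant sign on $X$ for some $m\in\mathbb N$ and $p>0$, then $T$ is a surjective isometry.
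\end{proposition}

\begin{proof}
By Lemma~\ref{l.main}, $T$ is an isometry, so its range is closed. By recurrence, its range meets every non-empty open set.
\end{proof}

\section{Power bounded operators}\label{s.power}

For $m=p=1$ the sum \eqref{e.sum} is $\|Tx\|-\|x\|$. Thus Proposition~\ref{p.iso} already contains the first case of Theorem~\ref{t.main}(A): \emph{a recurrent contraction is a surjective isometry}. We pass to power bounded operators by the standard renorming, as in \cite{CMP}.

\begin{proof}[Proof of Theorem~\ref{t.main}\textup{(B)}]
For (i), let $M\coloneqq\sup_{n\geq0}\|T^n\|$ and $\|x\|_*\coloneqq\sup_{n\geq0}\|T^nx\|$. Then $\|x\|\leq\|x\|_*\leq M\|x\|$ and $\|Tx\|_*\leq\|x\|_*$. So $T$ is a recurrent contraction of $(X,\|\cdot\|_*)$, hence a surjective isometry of this space. It follows that $\sigma(T)\subset\mathbb T$ and that
\begin{align}\label{e.twosided}
M^{-1}\|x\|\leq\|T^nx\|\leq M\|x\|,\qquad x\in X,\ n\in\mathbb Z .
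\end{align}
The inverse is recurrent because, if $x$ and $T^kx$ lie in $U$, then $T^{-k}$ sends the second point to the first.

The other assertions do not depend on the choice of an equivalent norm, so from now on we assume that $T$ is a surjective isometry.

For (ii), fix $x\in X$ and $n\in\mathbb N$. Choose $y\in X$ and $k\in\mathbb N$ with $y,T^ky\in B(x,n^{-2})$. Telescoping, we get
\begin{align*}
\|T^{nk}x-x\|\leq n\|T^kx-x\|\leq n\big(\|x-y\|+\|T^ky-x\|\big)<2/n .
\end{align*}
Since $nk\geq n$ and $n$ is arbitrary, $x\in\Rec(T)$.

For (iii), divide by $\lambda$ to obtain a surjective isometry, still called $T$, with $\sigma(T)=\{1\}$. Define $S\coloneqq-i\log T$ by the holomorphic functional calculus, using the principal branch, so that $T=e^{iS}$ and $\sigma(S)=\{0\}$. For $n\in\mathbb N$ the operator
\begin{align*}
A_n\coloneqq\sin(nS)=(T^n-T^{-n})/2i
\end{align*}
has spectrum $\{0\}$ and norm at most $1$. As $\arcsin(\sin z)=z$ near $0$, the composition rule gives $nS=\arcsin A_n$. The Taylor coefficients of $\arcsin$ at $0$ are non-negative and have sum $\pi/2$. Therefore $n\|S\|\leq\pi/2$ for all $n$, so $S=0$ and $T=I$.

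For (iv), suppose that the vectors $\mu T^nx$ are dense. Take a boundary point $\lambda$ of $\sigma(T)$ and put $c\coloneqq\|(T-\lambda I)x\|/\|x\|$. Since $T$ is an isometry which commutes with $T-\lambda I$, the identity
\begin{align*}
\|(T-\lambda I)y\|=c\|y\|
\end{align*}
holds for every $y=\mu T^nx$, and so for every $y\in X$. Boundary points of the spectrum are approximate eigenvalues, which forces $c=0$. Thus $T=\lambda I$, the line $\mathbb Cx$ is dense, and $\dim X=1$.
\end{proof}

\begin{remark}
Once (i) is known, (iii) is a theorem of Gelfand \cite{G}, and the arcsine argument above is that of Allan and Ransford \cite{AR}. Likewise (iv) becomes the theorem of Ansari and Bourdon \cite{AB} that isometries are not supercyclic, of which Rezaei and Asadipour \cite{RA} have given a self-contained proof. We claim no novelty for these two steps; they are written out to keep the proof complete.
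\end{remark}

\begin{remark}
In \cite{CMP}, (B)(i) is phrased as similarity to an invertible isometry. The similarity is the identity map from $(X,\|\cdot\|)$ to $(X,\|\cdot\|_*)$, and in general the change of norm cannot be avoided. Indeed, by a theorem of Jarosz \cite{J} there is a norm on $\mathbb C^2$ whose only linear isometries are scalar, while $\operatorname{diag}(1,-1)$ is recurrent, power bounded and not similar to a scalar.
\end{remark}

\section{Normal, hyponormal and \texorpdfstring{$m$}{m}-isometric operators}\label{s.hypo}

These classes need no theory of their own, since each of them gives the sum \eqref{e.sum} a constant sign.

\begin{proof}[Proof of Theorem~\ref{t.main}\textup{(A)}]
We apply Proposition~\ref{p.iso}. Contractions were settled in Section~\ref{s.power}, and for an $(m,p)$-isometry the sum \eqref{e.sum} is zero. If $T$ is hyponormal, in particular if it is normal, then $\|T^2x\|\geq\|T^*Tx\|$, and so
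\begin{align*}
\|T^2x\|^2-2\|Tx\|^2+\|x\|^2&\geq\|T^*Tx\|^2-2\langle T^*Tx,x\rangle+\|x\|^2\\
&=\|T^*Tx-x\|^2\geq0 .
\end{align*}
The left hand side is \eqref{e.sum} with $m=p=2$.
\end{proof}

\begin{remark}
The convexity of norms along the orbits of a hyponormal operator is well known; compare \cite{Bou}. The point is that no information about their asymptotic behavior is required. For the same reason, (A) extends at no cost to \emph{paranormal} operators on Banach spaces, defined by $\|Tx\|^2\leq\|T^2x\|\,\|x\|$. These satisfy $2\|Tx\|\leq\|T^2x\|+\|x\|$, so Proposition~\ref{p.iso} applies with $m=2$ and $p=1$.
\end{remark}

\section{Rigidity and product recurrence}\label{s.rigid}

Part (C) is obtained from two classical devices. The first is Sz.-Nagy's invariant inner product \cite{N}. The second is the orthogonal decomposition by which one constructs a separating vector for an abelian von Neumann algebra. It allows the recurrence of one vector, known from (B)(ii), to control all the others.

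\begin{proof}[Proof of Theorem~\ref{t.main}\textup{(C)}]
Fix a Banach limit and set
\begin{align*}
[x,y]\coloneqq\LIM_{n\to\infty}\,\langle T^nx,T^ny\rangle .
\end{align*}
By \eqref{e.twosided} this is an equivalent inner product, and $[Tx,Ty]=[x,y]$ by shift invariance. Write $[x,y]=\langle Px,Py\rangle$ with $P$ positive and invertible. Then $PTP^{-1}$ is an invertible isometry, that is, a unitary operator.

We may now assume that $T$ is unitary and $X$ is separable. Choose a maximal family of unit vectors $e_j$ whose two-sided orbits $\{T^ae_j:a\in\mathbb Z\}$ are mutually orthogonal. The family is orthonormal, so we can index it by a subset of $\mathbb N$. The orbits span a dense subspace, since a unit vector orthogonal to all of them could be added to the family. By (B)(ii), the vector $x\coloneqq\sum_j2^{-j}e_j$ is recurrent along some sequence $(k_n)$, and by orthogonality
\begin{align*}
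\sum_j4^{-j}\|T^{k_n}e_j-e_j\|^2=\|T^{k_n}x-x\|^2\longrightarrow0 .
\end{align*}
Hence $T^{k_n}y\to y$ for $y=e_j$, then for $y=T^ae_j$, and then for all $y$ in a dense subspace. As $\|T^{k_n}\|=1$, the convergence holds for every $y\in X$.
\end{proof}

This completes the proof of Theorem~\ref{t.main}. If $T$ is rigid then $T\oplus T$ is recurrent, whereas recurrence of $T$ alone is not enough \cite{GLP,SS}. The sufficient condition of \cite[Theorem 9.1]{CMP} can also be proved directly with open sets, by the intersection trick familiar from Furstenberg's work on weak mixing \cite{F}. It is stated in \cite{CMP} for a residual set of vectors. See \cite[Section 2.2]{GLP} for a version based on one recurrent vector.

\begin{proposition}
Let $T$ be a recurrent operator on $X$ and let $\mathcal M$ be a set of operators commuting with $T$. If $\{Ax:A\in\mathcal M\}$ is dense for a dense set of vectors $x$, then $T\oplus T$ is recurrent.
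\end{proposition}

\begin{proof}
Let $U,V\subset X$ be non-empty and open. By hypothesis, the open set $W\coloneqq U\cap A^{-1}(V)$ is non-empty for some $A\in\mathcal M$. Choose $z\in X$ and $k\in\mathbb N$ with $z,T^kz\in W$. Then $(z,Az)$ and its image $(T^kz,AT^kz)$ under $(T\oplus T)^k$ both lie in $U\times V$.
\end{proof}

Our proof of rigidity depends on orthogonality, and it does not settle the Banach space problem raised in \cite[Question 9.5]{CMP}. Beltr\'an-Meneu, Galindo and Jord\'a \cite{BGJ} answer it affirmatively for a class of multipliers and give a non-separable counterexample. As far as we know, the separable case remains open.

\begin{question}[\cite{CMP}]
Must a recurrent surjective isometry of a separable Banach space be rigid?
\end{question}

\end{document}
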